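\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Large Heilbronn Sums and the Least Nonvanishing Fermat Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell_p$ be the least positive integer $a$ with $a^{p-1}\not\equiv1\pmod{p^2}$. We prove that $\ell_p\le(\log p)^{218/121+o(1)}$ as $p\to\infty$ through all primes. The exponent is $1.8016\ldots$, while the method of Bourgain, Ford, Konyagin and Shparlinski and its later refinements give about $1.82$. The proof replaces the additive energy used in that method by an inequality which controls many Heilbronn sums at once. This inequality follows from a count, sharp up to a logarithm, of the collinear triples on the graph of the finite logarithm.
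\end{abstract}

\section{Introduction}

The subject of this paper is the vanishing of the Fermat quotient
\[
q_p(a)=\frac{a^{p-1}-1}{p}\bmod p
\]
at small integers $a$. The question first arose in the criteria of Wieferich and Mirimanoff for the first case of Fermat's Last Theorem. Write $\ell_p$ for the least positive integer $a$ with $a^{p-1}\not\equiv1\pmod{p^2}$. In his work on primality testing, Lenstra \cite{Le} proved that $\ell_p\le4(\log p)^2$ for odd $p$. Much more is expected: Granville \cite{Gr} conjectured that $\ell_p=o((\log p)^{1/4})$, and it may be that $\ell_p\le3$ for every $p$.

Bourgain, Ford, Konyagin and Shparlinski \cite{BFKS} were the first to lower Lenstra's exponent $2$ for all primes. They obtained $463/252=1.8373\ldots$, using the estimate of Heath-Brown and Konyagin \cite{HBK} for the additive energy of the group
\[
\Gamma=\{x\in(\Z/p^2\Z)^*:x^{p-1}=1\}.
\]
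Better energy estimates, due to Shkredov \cite{Sh1,Sh2}, reduced the exponent to $7829/4284=1.8274\ldots$ and then to $5977/3276=1.8244\ldots$, which is the smallest published value known to us. Our main result is the following.

\begin{thm}\label{main}
For every $\varepsilon>0$ and every sufficiently large prime $p$,
\begin{equation}
\ell_p\le(\log p)^{218/121+\varepsilon}.
\end{equation}
\end{thm}

Here $218/121=9/5+1/605$. The theorem improves the known exponent, but it does not settle Granville's conjecture and remains far from it.

We now fix the setting. Throughout, $p\ge5$ is a prime and $e(t)=e^{2\pi it}$. We write $Q$ for $q_p$, regarded as a homomorphism from $(\Z/p^2\Z)^*$ to the additive group $\F_p$. Its kernel is $\Gamma$, and $Q(1+pt)=-t$. Consequently
\begin{equation}\label{coords}
x\mapsto(x\bmod p,\ Q(x))
\end{equation}
is an isomorphism from $(\Z/p^2\Z)^*$ to $\F_p^*\times\F_p$. In particular $|\Gamma|=p-1$. Note also that $-1\in\Gamma$.

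\begin{defn}
The \emph{Heilbronn sum} at $a\in\Z/p^2\Z$ is
\begin{equation}
S(a)=\sum_{\gamma\in\Gamma}e(a\gamma/p^2).
\end{equation}
If $a$ is a unit, then $S(a)$ depends only on $u=Q(a)$, and we denote it by $S_u$.
\end{defn}

If $\ell_p$ is large, then $\Gamma$ contains many smooth numbers, and this forces a whole block of the sums $S(h)$ to be large on average. Such a block is ruled out by the next theorem.

\begin{thm}\label{spectral}
Let $\omega:\F_p\to[0,\infty)$, and put $w(\delta)=\sum_{u\in\F_p}\omega(u)\omega(u-\delta)$. Then
\begin{equation}\label{spectraleq}
\Bigl(\sum_{u\in\F_p}\omega(u)|S_u|^2\Bigr)^3\ll p^5\log p\sum_{\delta\in\F_p}w(\delta)^{3/2},
\end{equation}
with an absolute implied constant.
\end{thm}

When $\omega$ is a point mass, \eqref{spectraleq} is Shkredov's bound $|S_u|\ll p^{5/6}(\log p)^{1/6}$ from \cite{Sh2}, and our proof builds on his eigenvalue method. The gain comes when $\omega$ is spread out. For instance, over a Sidon set of $K$ values of $u$, the root mean square of $S_u$ is $O(p^{5/6}K^{-1/6}(\log p)^{1/6})$. The use of smooth numbers and of product sets of rationals in the deduction of Theorem \ref{main} follows \cite{BFKS}.

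Section \ref{secprelim} contains two general lemmas. In Section \ref{seclog} we count collinear triples on the graph of the finite logarithm, and in Section \ref{secspectral} we deduce Theorem \ref{spectral}. Section \ref{secsmooth} draws the consequences of a large value of $\ell_p$, and Section \ref{secproof} completes the proof.

\section{Preliminaries from incidence geometry and product sets}\label{secprelim}

The first lemma is a case of the Szemer\'edi--Trotter theorem in positive characteristic. To the best of our recollection, that theorem and its proof by polynomial interpolation are due to Lewko \cite{Lew}, and we claim no novelty for either. The device of lifting a plane curve to three-space by its slope appears in \cite{ESZ}. We give a complete proof of the case we need.

\begin{lem}[Rich points]\label{ST}
Let $\mathcal M$ be a set of $m$ non-vertical lines in $\F_p^2$, where $1\le m\le p$, and let $r\ge20$ be an integer. The number of points lying on at least $r$ lines of $\mathcal M$ is at most
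\[
\frac{320m^2}{r^3}+\frac{4m}{r}.
\]
\end{lem}

\begin{proof}
Let $k$ be an algebraic closure of $\F_p$. Put
\[
s=\lfloor r/4\rfloor,\qquad d=\lfloor2m/(s+1)\rfloor,
\]
so that $d\le8m/r<p$. The polynomials $F\in k[x,y,z]$ of total degree at most $d$ in $(x,y)$ and of degree at most $s$ in $z$ form a space of dimension
\[
(s+1)(d+1)(d+2)/2>m(d+1).
\]
Hence there is a nonzero such $F$ satisfying
\begin{equation}\label{lift}
F(x,ax+b,a)=0\quad\text{in }k[x]
\end{equation}
for every line $y=ax+b$ of $\mathcal M$. Let $F_i$ be the pairwise non-proportional irreducible factors of $F$. Assign each line to one factor for which \eqref{lift} holds. Let $D=\partial_x+z\partial_y$, and call $F_i$ \emph{flat} if $DF_i=0$.

We first treat the flat factors. In the coordinates $(x,v,z)$, where $v=y-zx$, the operator $D$ is $\partial_x$, and $F_i$ has degree at most $d<p$ in $x$. A flat factor therefore has the form $F_i=g_i(y-zx,z)$ with $g_i$ irreducible. The term of highest degree in $z$ of $(y-zx)^jz^l$ is $(-x)^jz^{j+l}$, and these terms are distinct for distinct $(j,l)$. So the total degree of $g_i$ is $\deg_zF_i$.

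If a line of slope $a$ through $P=(x_0,y_0)$ is assigned to this factor, then $g_i(y_0-ax_0,a)=0$. There are at most $\deg_zF_i$ such slopes, unless $g_i$ is proportional to $v+x_0z-y_0$. In the latter case we call $P$ the \emph{centre} of $F_i$. A factor has at most one centre, and a point is the centre of at most one factor.

Discard the centres of factors to which at least $r/4$ lines are assigned. This removes at most $4m/r$ points. Let $\mathcal P$ be the set of remaining points that lie on at least $r$ lines, and assume that it is nonempty. Fewer than $r/4+s\le r/2$ of the lines through any $P\in\mathcal P$ are assigned to flat factors. So the number $k_P$ of lines through $P$ assigned to the other factors exceeds $r/2$.

Let $G$ be the product of the factors that are not flat. Such a factor $F_i$ does not divide $DF_i$, because $DF_i$ is nonzero and has smaller degree in $(x,y)$. It follows that $G$ and $DG$ are coprime in $k[x,y,z]$, and by Gauss's lemma they are coprime in $R=k(z)[x,y]$. B\'ezout's theorem gives
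\begin{equation}\label{bezout}
\dim_{k(z)}R/(G,DG)\le d^2.
\end{equation}

Fix $P=(x_0,y_0)\in\mathcal P$. The coefficient of $t^j$ in $G(x_0+t,y_0+zt,z)$ is a polynomial in $z$ of degree at most $j+s$, and it vanishes at $k_P$ distinct slopes. It is therefore zero for $j<k_P-s$. The derivative of $G(x_0+t,y_0+zt,z)$ with respect to $t$ is $(DG)(x_0+t,y_0+zt,z)$. Thus both $G$ and $DG$ lie in the ideal
\[
I_P=\bigl(y-y_0-z(x-x_0),\ (x-x_0)^{k_P-s-1}\bigr)\subset R,
\]
whose codimension is $k_P-s-1\ge r/4-1\ge r/5$. The ideals $I_P$ are supported at distinct points, so they are pairwise comaximal. By the Chinese remainder theorem and \eqref{bezout},
\[
|\mathcal P|\cdot r/5\le d^2\le64m^2/r^2.\qedhere
\]
\end{proof}

The \emph{height} of a positive rational $a/b$ in lowest terms is $\max(a,b)$. Bourgain, Konyagin and Shparlinski \cite{BKS} showed that product sets of rationals of bounded height are almost as large as possible. The short argument below is due to Cilleruelo \cite{Ci}.

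\begin{lem}[Products of rationals]\label{product}
Let $\mathcal A$ and $\mathcal B$ be sets of positive rationals of height at most $Z_1$ and $Z_2$ respectively. Let $T$ be the largest number of divisors of a positive integer not exceeding $Z_1Z_2$. Then
\[
|\mathcal A||\mathcal B|\le T^6|\mathcal A\mathcal B|.
\]
\end{lem}

\begin{proof}
Write all fractions in lowest terms. Let $M_{r,s}$ be the set of pairs $(a/b,c/d)\in\mathcal A\times\mathcal B$ with $\gcd(a,d)=r$ and $\gcd(b,c)=s$. The product of such a pair has reduced numerator $(a/r)(c/s)$ and reduced denominator $(b/s)(d/r)$. Hence $|M_{r,s}|\le T^2|\mathcal A\mathcal B|$.

We also have $M_{r,s}\subset\mathcal A_{r,s}\times\mathcal B_{s,r}$, where $\mathcal A_{r,s}=\{a/b\in\mathcal A:r\mid a,\ s\mid b\}$ and $\mathcal B_{s,r}$ is defined in the same way. Since $\sum_{r,s}|\mathcal A_{r,s}|\le T^2|\mathcal A|$, and likewise for $\mathcal B$, the Cauchy--Schwarz inequality gives
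\[
|\mathcal A||\mathcal B|=\sum_{r,s}|M_{r,s}|
\le T|\mathcal A\mathcal B|^{1/2}\sum_{r,s}\bigl(|\mathcal A_{r,s}||\mathcal B_{s,r}|\bigr)^{1/2}
\le T^3\bigl(|\mathcal A\mathcal B||\mathcal A||\mathcal B|\bigr)^{1/2}.\qedhere
\]
\end{proof}

\section{Collinear points of the finite logarithm}\label{seclog}

\begin{defn}
The \emph{finite logarithm} is $L(X)=\sum_{j=1}^{p-1}X^j/j\in\F_p[X]$. For $\alpha,\beta\in\F_p$ let
\begin{equation}
E(\alpha,\beta)=\{x\in\F_p\setminus\{0,1\}:\alpha x+\beta(1-x)+L(x)=0\},
\qquad n(\alpha,\beta)=|E(\alpha,\beta)|.
\end{equation}
\end{defn}

Thus $n(\alpha,\beta)$ counts the points of the graph of $L$ on a line. The connection with addition modulo $p^2$ is classical; see \cite{HB}.

\begin{lem}\label{dictionary}
The equation $x+y=1$ has at most $n(\alpha,\beta)$ solutions in units $x,y$ modulo $p^2$ with $Q(x)=\alpha$ and $Q(y)=\beta$.
\end{lem}

\begin{proof}
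For $0<j<p$ we have $p^{-1}\binom pj\equiv(-1)^{j-1}/j\pmod p$. Hence
\[
x^p+(1-x)^p\equiv1-pL(x)\pmod{p^2}.
\]
On the other hand, $x^p\equiv x+pxQ(x)\pmod{p^2}$ for every unit $x$. Applying this to $x$ and to $y=1-x$ shows that $x\bmod p$ lies in $E(\alpha,\beta)$. By \eqref{coords}, this residue and $\alpha$ determine $x$.
\end{proof}

Lemma \ref{ST} gives the bound we need only for lines containing $O(\sqrt p)$ points of the graph. For richer lines we use Stepanov's method, in the form developed by Heath-Brown \cite{HB} and by Heath-Brown and Konyagin \cite{HBK}. The following nonvanishing statement is from \cite{HB}.

\begin{lem}[Nonvanishing]\label{nonvanishing}
Let $U,V$ be positive integers with $UV\le p$. If $F\in\F_p[X,Y]$ is nonzero, $\deg_XF<U$ and $\deg_YF<V$, then $X^p$ does not divide $F(X,L(X))$.
\end{lem}

\begin{proof}
Write $F=\sum_{a<U,\,b<V}c_{ab}(1-X)^aY^b$. In $\F_p[X]/(X^p)$ put $t=L(X)$. Then $1,t,\dots,t^{p-1}$ is a basis, $t^p=0$, and
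\[
(1-X)^a=\sum_{j<p}\frac{(-at)^j}{j!}.
\]
The last formula is the reduction of an identity in $\mathbb Q[X]/(X^p)$ with $p$-integral coefficients.

Suppose that $F(X,t)=0$. Taking $j!$ times the coefficient of $t^j$, we find that the functional
\[
P\mapsto\sum_{a,b}c_{ab}P^{(b)}(-a)
\]
vanishes on the monomial of degree $j$, for every $j<p$. Since $UV\le p$, Hermite interpolation allows us to prescribe the $UV$ values $P^{(b)}(-a)$ arbitrarily with $\deg P<p$. So all the $c_{ab}$ vanish, a contradiction.
\end{proof}

\begin{lem}[Few lines]\label{stepanov}
For any $K\ge1$ pairs $(\alpha_i,\beta_i)\in\F_p^2$,
\begin{equation}
\Bigl|\bigcup_{i=1}^KE(\alpha_i,\beta_i)\Bigr|\ll(pK)^{2/3}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $K\le\sqrt p/27$, since otherwise the trivial bound $p$ suffices. Put
\[
V=\lceil2(pK)^{1/3}\rceil,\qquad U=\lfloor p/V\rfloor.
\]
Then $V^2\le9(pK)^{2/3}\le p$, so $V\le U<p$. Also $V^2\ge8pK/V\ge8UK$.

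Consider $\Phi\in\F_p[X,Y,Z]$ of degree less than $U$ in $X$ and less than $V$ in each of $Y$ and $Z$. Set $\phi(X)=\Phi(X,L(X),X^p)$. Since $X(1-X)L'(X)=X-X^p$, we have
\begin{equation}\label{derivative}
\Bigl(X(1-X)\frac d{dX}\Bigr)^j\phi=(\mathcal D^j\Phi)(X,L(X),X^p),
\qquad\mathcal D=X(1-X)\partial_X+(X-Z)\partial_Y.
\end{equation}
The operator $\mathcal D$ raises total degree by at most one. For $j<U$, the polynomial $\mathcal D^j\Phi$ therefore has total degree less than $2U+2V\le4U$. We require that
\begin{equation}\label{conditions}
(\mathcal D^j\Phi)\bigl(X,-\alpha_iX-\beta_i(1-X),X\bigr)=0
\qquad(0\le j<U,\ 1\le i\le K)
\end{equation}
in $\F_p[X]$. These are at most $4U^2K$ homogeneous linear conditions on $UV^2\ge8U^2K$ coefficients, so there is a solution $\Phi\ne0$.

Let $F(X,Y)Z^c$ be the nonzero term of $\Phi$ of lowest degree in $Z$. Then $\phi\equiv X^{pc}F(X,L(X))$ modulo $X^{p(c+1)}$, and Lemma \ref{nonvanishing} shows that $\phi\ne0$.

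Let $x\in E(\alpha_i,\beta_i)$. Since $x^p=x$, condition \eqref{conditions} shows that the polynomials \eqref{derivative} vanish at $x$ for all $j<U$. As $x\ne0,1$ and $U<p$, this means that $\phi$ has a zero of order at least $U$ at $x$. The number of such $x$ is at most
\[
\frac{\deg\phi}U\le\frac{U+2pV}U\ll V^2\ll(pK)^{2/3}.\qedhere
\]
\end{proof}

\begin{prop}[Collinear triples]\label{triples}
We have
\begin{equation}
\sum_{\alpha,\beta\in\F_p}n(\alpha,\beta)^3\ll p^2\log p.
\end{equation}
\end{prop}

\begin{proof}
Let $K_r$ be the number of pairs with $n(\alpha,\beta)\ge r$. The sum in question is at most $3\sum_{r=1}^pr^2K_r$, so it is enough to prove that
\begin{equation}\label{Kr}
K_r\ll p^2/r^3.
\end{equation}
For $r<20$ this follows from $K_r\le p^2$.

For fixed $x\ne0,1$, the equation $\alpha x+\beta(1-x)+L(x)=0$ defines a line of slope $-x/(1-x)$ in the $(\alpha,\beta)$-plane. These $p-2$ lines are distinct, and $n(\alpha,\beta)$ is the number of them through $(\alpha,\beta)$. Lemma \ref{ST} gives $K_r\ll p^2/r^3+p/r$. This proves \eqref{Kr} for $20\le r\le C\sqrt p$, where $C$ is any fixed constant.

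Suppose finally that $r>C\sqrt p$ and $K_r\ge1$. Choose $K=\min(K_r,r)$ distinct pairs with $n(\alpha,\beta)\ge r$. The sets $E(\alpha,\beta)$ of two distinct pairs share at most one element. The union of the $K$ chosen sets therefore has at least $Kr-\binom K2\ge Kr/2$ elements. By Lemma \ref{stepanov} we get $Kr\ll(pK)^{2/3}$, that is, $K\ll p^2/r^3$. If $C$ is a sufficiently large absolute constant, this excludes $K=r$. Hence $K=K_r$, and \eqref{Kr} follows.
\end{proof}

Since $\sum_{\alpha,\beta}n(\alpha,\beta)=p(p-2)$, the proposition is sharp apart from the logarithm.

\section{The Main Spectral Estimate}\label{secspectral}

For $f:\Z/p^2\Z\to[0,\infty)$ define
\begin{equation}
r_f(t)=\sum_bf(b+t)f(b),\qquad \mathsf E_3(f)=\sum_tr_f(t)^3.
\end{equation}
The second quantity is the third energy studied by Schoen and Shkredov \cite{SS}. Given $\omega$ and $w$ as in Theorem \ref{spectral}, let $f_\omega(x)=\omega(Q(x))$ when $x$ is a unit, and $f_\omega(x)=0$ otherwise. The functions $f_\omega$, $r_{f_\omega}$ and $w$ are even.

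\begin{lem}[Third energy of a weighted union of cosets]\label{energy}
With $W=\sum_\delta w(\delta)^{3/2}$, we have
\begin{equation}
\mathsf E_3(f_\omega)\ll W^2p^3\log p.
\end{equation}
In particular, $\mathsf E_3(1_\Gamma)\ll p^3\log p$.
\end{lem}

\begin{proof}
Write $f=f_\omega$. First let $t$ be a unit, and put $c=Q(t)$. Since $f$ is even, $r_f(t)=\sum_{a+b=t}f(a)f(b)$. Dividing the equation $a+b=t$ by $t$ and using Lemma \ref{dictionary}, we obtain
\[
r_f(t)\le R(c):=\sum_{u,v\in\F_p}\omega(u)\omega(v)\,n(u-c,v-c).
\]
For $\delta\in\F_p$ put $\nu(\delta)=\bigl(\sum_\beta n(\beta+\delta,\beta)^3\bigr)^{1/3}$. The inequalities of Minkowski and H\"older give
\[
\Bigl(\sum_cR(c)^3\Bigr)^{1/3}
\le\sum_{u,v}\omega(u)\omega(v)\nu(u-v)
=\sum_\delta w(\delta)\nu(\delta)
\le W^{2/3}\Bigl(\sum_{\alpha,\beta}n(\alpha,\beta)^3\Bigr)^{1/3}.
\]
Each $c$ arises from $p-1$ units $t$. By Proposition \ref{triples}, the units contribute $O(W^2p^3\log p)$ to $\mathsf E_3(f)$.

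Now let $t=pj$ with $j\in\F_p$. For a unit $b$ we have $Q(b+pj)=Q(b)-j/b$. In the coordinates \eqref{coords} this gives
\[
r_f(pj)=\sum_{b\in\F_p^*}w(j/b).
\]
Therefore $r_f(0)=(p-1)w(0)\le pW^{2/3}$, while for $j\ne0$
\[
r_f(pj)\le\sum_\delta w(\delta)\le p^{1/3}W^{2/3}.
\]
The multiples of $p$ thus contribute at most $(p^3+p^2)W^2$. The last assertion is the case $\omega=1_{\{0\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Let $f=f_\omega$ and $\psi(x)=\sum_af(a)e(ax/p^2)$. Consider the Hermitian matrix
\[
M=\bigl(\psi(x-y)\bigr)_{x,y\in\Gamma}.
\]
It is positive semidefinite, because $f\ge0$. Its Rayleigh quotient at the constant vector is
\begin{equation}
\mu:=\frac1{p-1}\sum_af(a)|S(a)|^2=\sum_u\omega(u)|S_u|^2.
\end{equation}
All eigenvalues of $M$ are nonnegative and the largest is at least $\mu$, so $\mu^3\le\operatorname{tr}M^3$.

Let $C(s,t)$ be the number of $(x,y,z)\in\Gamma^3$ with $x-y=s$ and $y-z=t$. Then
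\begin{equation}\label{trace}
\operatorname{tr}M^3=\sum_{s,t}C(s,t)\psi(s)\psi(t)\psi(-s-t).
\end{equation}
The sum of $C(s,t)^2$ counts the pairs of triples in $\Gamma^3$ that are translates of each other. Hence
\[
\sum_{s,t}C(s,t)^2=\mathsf E_3(1_\Gamma).
\]
Moreover $|\psi(s)|^2=\sum_ar_f(a)e(as/p^2)$, and orthogonality gives
\[
\sum_{s,t}|\psi(s)\psi(t)\psi(-s-t)|^2=p^4\,\mathsf E_3(f).
\]
Applying the Cauchy--Schwarz inequality to \eqref{trace}, and then Lemma \ref{energy}, we conclude that
\[
\mu^3\le p^2\bigl(\mathsf E_3(1_\Gamma)\,\mathsf E_3(f)\bigr)^{1/2}\ll Wp^5\log p.\qedhere
\]
\end{proof}

\section{Smooth numbers and large Fourier coefficients}\label{secsmooth}

In this section we fix $A\in(1,2)$ and put
\begin{equation}
y=(\log p)^A,\qquad\kappa=1-\frac1A,\qquad\theta=2-A.
\end{equation}
We let $p$ tend to infinity along a sequence of primes for which
\begin{equation}\label{hyp}
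\ell_p>y.
\end{equation}
Implied constants and $o(1)$ terms may depend on $A$, but are uniform in the variable $Z$ below. An integer is \emph{$y$-smooth} if it has no prime factor greater than $y$. We write $\Psi(Z,y)$ for the number of $y$-smooth positive integers up to $Z$. By \eqref{hyp}, every $y$-smooth integer reduces modulo $p^2$ to an element of $\Gamma$.

We start with a standard lower bound.

\begin{lem}\label{smooth}
For $1\le Z\le p^2$ we have $\Psi(Z,y)\ge Z^\kappa p^{-o(1)}$.
\end{lem}

\begin{proof}
Put $u=\lfloor\log Z/\log y\rfloor\le2\log p/\log y$. The case $u=0$ is trivial, since $y=p^{o(1)}$. Otherwise we count the products of $u$ primes up to $y$. As $\pi(y)\ge y/(2\log y)$ for large $y$,
\[
\Psi(Z,y)\ge\frac{\pi(y)^u}{u!}\ge\Bigl(\frac y{4\log p}\Bigr)^u=y^{\kappa u}4^{-u}\ge Z^\kappa y^{-1}4^{-u}.
\]
Finally, $4^u=p^{o(1)}$.
\end{proof}

\begin{lem}[A block of large coefficients]\label{block}
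Fix $\tau$ with $\theta<\tau<1$, and let $H=\lfloor p^\tau\rfloor$. For all large $p$ satisfying \eqref{hyp},
\begin{equation}
\sum_{h=1}^H|S(h)|^2\ge\frac{p^2}H.
\end{equation}
\end{lem}

\begin{proof}
The Fej\'er kernel $F_H(t)=\sum_{|h|<H}(1-|h|/H)e(ht)$ is nonnegative, and it is at least $4H/\pi^2$ for $|t|\le1/(2H)$. The $y$-smooth integers up to $p^2/(2H)$ give distinct elements of $\Gamma$. By Lemma \ref{smooth},
\[
p-1+2\sum_{h=1}^H|S(h)|\ge\sum_{\gamma\in\Gamma}F_H(\gamma/p^2)
\ge\frac{4H}{\pi^2}\Psi\Bigl(\frac{p^2}{2H},y\Bigr)\ge p^{\tau+\kappa(2-\tau)-o(1)}.
\]
The exponent $\tau+\kappa(2-\tau)$ equals $1+(\tau-\theta)/A$, which is greater than $1$. So $\sum_{h\le H}|S(h)|\ge p$ for large $p$, and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

To apply Theorem \ref{spectral} to this block, we need to know that the values $Q(h)$ with $h\le H$ satisfy few additive relations. Such relations come from fractions of small height in $\Gamma$.

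\begin{defn}
For $Z\ge1$, let $N(Z)$ be the number of positive rationals $a/b$, in lowest terms and of height at most $Z$, with $p\nmid ab$ and $Q(a)=Q(b)$.
\end{defn}

The next lemma uses the product set argument of \cite{BKS}, with one additional inequality supplied by \eqref{hyp}.

\begin{lem}[Fractions of small height]\label{fractions}
Assume \eqref{hyp}. For $1\le Z\le p^{1/2}$,
\begin{equation}
N(Z)\le Zp^{\theta/12+o(1)}.
\end{equation}
\end{lem}

\begin{proof}
We record three estimates. The first holds for all $Z\ge1$:
\begin{equation}\label{N1}
N(Z)\le2(p-1)(1+Z^2/p^2).
\end{equation}
Indeed, if two distinct fractions $a/b$ and $a'/b'$ of height at most $Z$ reduce to the same element of $\Gamma$, then $|ab'-a'b|\ge p^2$. They therefore differ by at least $p^2/Z^2$. So at most $1+Z^2/p^2$ fractions in $(0,1]$ reduce to a given element. Taking reciprocals gives the same bound in $(1,\infty)$.

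The fractions with $p\nmid ab$ and $Q(a)=Q(b)$ form a group. Lemma \ref{product} and the divisor bound give our second estimate,
\begin{equation}\label{N2}
N(Z_1)N(Z_2)\le p^{o(1)}N(Z_1Z_2)\qquad(Z_1,Z_2\ge1,\ Z_1Z_2\le p^2).
\end{equation}
For the third, apply Lemma \ref{product} to the $y$-smooth integers up to $Z$ and to their reciprocals. The resulting products have height at most $Z$. By \eqref{hyp} and Lemma \ref{smooth},
\begin{equation}\label{N3}
N(Z)\ge Z^{2\kappa}p^{-o(1)}\qquad(1\le Z\le p).
\end{equation}

Now write $Z=p^z$ and $N(Z)=p^{z+\lambda}$, where $0\le z\le1/2$. If $z\le\theta/12$, the bound $N(Z)\le Z^2$ suffices. Otherwise $k=\lfloor1/z\rfloor$ satisfies $2\le k\le12/\theta$, and $Z^k\le p<Z^{k+1}\le p^{3/2}$. By \eqref{N2} and \eqref{N1} we have $N(Z)^{k+1}\le Z^{2k+2}p^{-1+o(1)}$, and so
\begin{equation}\label{lam1}
\lambda\le z-\frac1{k+1}+o(1).
\end{equation}
The same two estimates give $N(Z)^kN(p/Z^k)\le p^{1+o(1)}$. Put $\eta=1-2\kappa=2/A-1>0$. Inserting \eqref{N3}, we obtain
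\begin{equation}\label{lam2}
\lambda\le\eta\Bigl(\frac1k-z\Bigr)+o(1).
\end{equation}
Multiply \eqref{lam1} by $\eta$ and add \eqref{lam2}. Since $\eta/(1+\eta)=\theta/2$, the result is
\[
\lambda\le\frac{\theta}{2k(k+1)}+o(1)\le\frac\theta{12}+o(1).\qedhere
\]
\end{proof}

\begin{lem}[Few additive relations]\label{relations}
Assume \eqref{hyp}, and let $H\le p^{1/4}$ be a positive integer. Put
\[
\omega(u)=\#\{1\le h\le H:Q(h)=u\},
\]
and define $w$ as in Theorem \ref{spectral}. Then
\begin{equation}
\sum_\delta w(\delta)^{3/2}\le H^2p^{\theta/24+o(1)}.
\end{equation}
\end{lem}

\begin{proof}
We have $\sum_\delta w(\delta)=H^2$. The sum $\sum_\delta w(\delta)^2$ counts the quadruples in $[1,H]^4$ with $Q(h_1h_4)=Q(h_2h_3)$. By the divisor bound, it is at most $p^{o(1)}$ times the number of pairs $m,m'\le H^2$ with $Q(m)=Q(m')$.

A fraction of height greater than $Z/2$ equals $m/m'$ for at most $2H^2/Z$ such pairs. Splitting the heights into dyadic ranges and using Lemma \ref{fractions}, we find that
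\[
\sum_\delta w(\delta)^2\le H^2p^{o(1)}\max_{1\le Z\le H^2}\frac{N(Z)}Z\le H^2p^{\theta/12+o(1)}.
\]
The lemma follows from $\sum w^{3/2}\le(\sum w)^{1/2}(\sum w^2)^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem is false. Then there is $A\in(218/121,2)$ such that \eqref{hyp} holds for infinitely many primes. We have $\theta=2-A<24/121$, which is equivalent to $5\theta+\theta/24<1$. Choose $\tau>\theta$ so close to $\theta$ that
\begin{equation}\label{tau}
5\tau+\frac\theta{24}<1.
\end{equation}
In particular $\tau<1/5$.

Let $H=\lfloor p^\tau\rfloor$, and let $\omega$ be as in Lemma \ref{relations}. Then
\[
\sum_u\omega(u)|S_u|^2=\sum_{h=1}^H|S(h)|^2.
\]
Combining Lemma \ref{block}, Theorem \ref{spectral} and Lemma \ref{relations}, we obtain
\[
\Bigl(\frac{p^2}H\Bigr)^3\le\Bigl(\sum_{h=1}^H|S(h)|^2\Bigr)^3\le H^2p^{5+\theta/24+o(1)}.
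\]
Letting $p\to\infty$ along our sequence gives $6-3\tau\le5+2\tau+\theta/24$. This contradicts \eqref{tau}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFKS} J. Bourgain, K. Ford, S. V. Konyagin and I. E. Shparlinski, \emph{On the divisibility of Fermat quotients}, Michigan Math. J. \textbf{59} (2010), 313--328.

\bibitem{BKS} J. Bourgain, S. V. Konyagin and I. E. Shparlinski, \emph{Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm}, Int. Math. Res. Not. (2008), Art. ID rnn090.

\bibitem{Ci} J. Cilleruelo, \emph{A note on product sets of rationals}, Int. J. Number Theory \textbf{12} (2016), 1415--1420.

\bibitem{ESZ} J. S. Ellenberg, J. Solymosi and J. Zahl, \emph{New bounds on curve tangencies and orthogonalities}, Discrete Anal. (2016).

\bibitem{Gr} A. Granville, \emph{Some conjectures related to Fermat's Last Theorem}, Number Theory (Banff, 1988), de Gruyter, 1990, 177--192.

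\bibitem{HB} D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, Analytic Number Theory, Vol. 2, Progr. Math. 139, Birkh\"auser, 1996, 451--463.

\bibitem{HBK} D. R. Heath-Brown and S. V. Konyagin, \emph{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math. \textbf{51} (2000), 221--235.

\bibitem{Le} H. W. Lenstra, Jr., \emph{Miller's primality test}, Inform. Process. Lett. \textbf{8} (1979), 86--88.

\bibitem{Lew} M. Lewko, preprint on the Szemer\'edi--Trotter theorem in arbitrary fields, 2026 (cited from memory).

\bibitem{SS} T. Schoen and I. D. Shkredov, \emph{Higher moments of convolutions}, J. Number Theory \textbf{133} (2013), 1693--1737.

\bibitem{Sh1} I. D. Shkredov, \emph{On Heilbronn's exponential sum}, Q. J. Math. \textbf{64} (2013), 1221--1230.

\bibitem{Sh2} I. D. Shkredov, \emph{On exponential sums over multiplicative subgroups of medium size}, Finite Fields Appl. \textbf{30} (2014), 72--87.

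\end{thebibliography}

\end{document}
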